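\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\BDiff}{BDiff}
\DeclareMathOperator{\link}{link}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Homological Stability in Odd Dimensions]{Homological Stability in Odd Dimensions\\ by the Whitney Trick}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of N. Perlmutter's homological stability theorem for the moduli spaces of the manifolds $\#^{g}(S^{n+1}\times S^{n})$. The complex of embedded handles is shown to be highly connected using only general position and the classical Whitney trick, with no algebraic model. The proof applies to all simply connected manifolds of dimension $2n+1\geq 7$ with non-empty boundary, and it slightly improves the stable range.
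\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}
S. Galatius and O. Randal-Williams \cite{GRW12, GRW18} established homological stability for diffeomorphism groups of $2n$-manifolds under connected sum with $S^n\times S^n$, and N. Perlmutter \cite{Pe13} obtained an odd dimensional counterpart. To state it, write $W_{g,1}$ for the complement of an open disk in $\#^g(S^{n+1}\times S^n)$. For a compact manifold $M$, write $\Diff(M)^\partial$ for the group of diffeomorphisms that are the identity near $\partial M$, with the $C^\infty$-topology. Gluing on the cobordism $([0,1]\times \partial M)\#(S^{n+1}\times S^n)$ and extending diffeomorphisms by the identity gives a map
\begin{equation}\label{eq:s}
s:\BDiff(M)^\partial\longrightarrow \BDiff(M\#(S^{n+1}\times S^n))^\partial .
\end{equation}
Theorem 1.1 of \cite{Pe13} says that for $M=W_{g,1}$ and $n\geq4$ this map is an isomorphism on $H_k(-;\Z)$ when $k\leq\frac12(g-3)$. It is contained in the following result.

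\begin{theorem}\label{thm:main}
Let $n\geq 3$. The map
$$s_*:H_k(\BDiff(W_{g,1})^\partial;\Z)\longrightarrow H_k(\BDiff(W_{g+1,1})^\partial;\Z)$$
is an isomorphism for $k\leq\frac12(g-2)$ and an epimorphism for $k\leq\frac12 g$.
\end{theorem}

\subsection{Ideas behind the proof}
As in \cite{GRW12, Pe13}, the main task is to show that a complex $K(M)$ of disjointly embedded copies of $W_{1,1}$ is highly connected. The obstacle is that $(n+1)$-spheres in a $(2n+1)$-manifold intersect in circles. In \cite{Pe13} these intersections are controlled by the embedding theorem of A. Haefliger \cite{Ha62}, the invariants of C.T.C. Wall \cite{Wa63} and the disjunction theorem of R. Wells \cite{We67}. The invariants define an algebraic complex, which is shown to be highly connected by the methods of R. Charney \cite{Ch87} and W. van der Kallen \cite{Ka80}, and null-homotopies are then lifted to $K(M)$. The later treatment in \cite{Pe16} also passes through an algebraic complex; for $W_{g,1}$ it gives the range $k\leq\frac12(g-4)$. The recent work of J. Lobo Fernandes and V. Nadig \cite{LN26} on stabilization by $S^n\times D^{n+1}$ follows the same plan.

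We use none of this. Define the \emph{genus} of a manifold as the number of disjoint copies of $S^{n+1}\vee S^n$, embedded as in $S^{n+1}\times S^n$, that it can hold. We need two facts about it.
\begin{enumerate}
\item[(a)] Deleting a connected oriented $n$-dimensional submanifold from a simply connected manifold lowers the genus by at most one. This is the Whitney trick.
\item[(b)] Once the $n$-sphere $T$ of a copy $S\cup T$ of $S^{n+1}\vee S^n$ has been deleted, deleting $S$ does not lower the genus further. Indeed, surgery on $T$ turns $S$ into a disk, and intersections can be pushed off the edge of a disk.
\end{enumerate}
Thus no intersection invariant of $(n+1)$-spheres is ever needed. Using (a) we push a sphere in $K(M)$ off $T$, and using (b) we push it off $S$. It then lies in a cone.

The last step is shortened as well. By (a) and (b) the genus is additive under connected sum with $S^{n+1}\times S^n$, so we can treat all manifolds of a given genus at once. No transitivity or cancellation theorem is then required.

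Several ingredients are borrowed. The complex of handles, the passage from its discrete to its topological version, and the spectral sequence are due to Galatius and Randal-Williams. Our two-step induction is modeled on the one they carry out for quadratic modules in \cite[Section 4]{GRW18}; the point here is that in odd dimensions it can be carried out on the manifold itself. Fact (b) is a relative of R. Norman's trick of tubing into a dual sphere \cite{No69} and of the classical technique of piping. Apart from standard differential topology, we quote only three general lemmas on simplicial complexes and spaces, stated in Section \ref{sec:tools}.

\subsection{Perlmutter's conjecture}
The argument uses nothing about $W_{g,1}$ except simple connectivity, so we prove the following. The genus $g(M)$ is made precise in Definition \ref{defn:genus}.

\begin{theorem}\label{thm:general}
Let $M$ be a compact, simply connected manifold of dimension $2n+1\geq7$ with non-empty boundary. Then \eqref{eq:s} induces an isomorphism on $H_k(-;\Z)$ for $2k\leq g(M)-2$ and an epimorphism for $2k\leq g(M)$.
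\end{theorem}

Since $g(W_{g,1})\geq g$, this implies Theorem \ref{thm:main}. It also gives Conjecture 1.1 of \cite{Pe13}, in the range conjectured there. For $3$-connected $M$ and $n\geq4$, an isomorphism for $2k\leq g(M)-4$ was obtained in \cite{Pe16}.

\section{Basic Definitions}

Throughout, $n\geq3$, manifolds are smooth, and homology is integral. A space is $(-1)$-connected if it is non-empty, and lower connectivity is no condition. We often use that a simply connected manifold stays simply connected when we delete a closed subset of its boundary, or finitely many compact submanifolds of codimension at least three.

\subsection{The Genus}
\begin{defn}\label{defn:genus}
A \emph{dual pair} in a $(2n+1)$-manifold $N$ is a union $S\cup T$ of an embedded $(n+1)$-sphere $S$ and an embedded $n$-sphere $T$ in the interior of $N$, both with trivial normal bundle, which meet transversally in exactly one point. The \emph{genus} $g(N)$ is the supremum of the number of pairwise disjoint dual pairs in $N$.
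\end{defn}

The \emph{standard} dual pair is $S^{n+1}\vee S^n\subset S^{n+1}\times S^n$. Every dual pair has a neighborhood diffeomorphic to $W_{1,1}$, namely the plumbing of the two trivial normal disk bundles. The $n$-spheres of disjoint dual pairs are linearly independent in $H_n(N;\Z/2)$, so compact manifolds and their open subsets have finite genus.

\subsection{The Moduli Spaces}
Fix a closed non-empty $2n$-manifold $\Sigma$ and a chart $a:\R^{2n}\to\Sigma$. From now on $M$ denotes a compact, simply connected $(2n+1)$-manifold whose boundary is identified with $\Sigma$. For $g\in\Z$ put
$$\M_g:=\coprod_{g(M)=g}\BDiff(M)^\partial,$$
with one summand for each diffeomorphism class relative to $\Sigma$. This space classifies smooth bundles of such manifolds with trivialized boundary. It is empty for $g<0$.

Let $\bar H:=[0,1]\times D^{2n}$ and $H:=\bar H\#(S^{n+1}\times S^n)$, where the connected sum is formed in the interior. Then $H$ and $\bar H$ agree outside compact subsets of their interiors, and both contain the \emph{foot} $F:=\{0\}\times D^{2n}$.

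The stabilization map \eqref{eq:s} attaches an external collar $[0,1]\times\Sigma$ and replaces the copy $[0,1]\times a(D^{2n})$ of $\bar H$ in it by $H$. By Corollary \ref{cor:additive} below it raises the genus by exactly one, so it defines maps $s:\M_{g-1}\to\M_g$.

\subsection{The Complex of Handles}
The following definitions are those of \cite{GRW12, Pe13}, with minor changes. The \emph{core} $C\subset H$ is the union of the foot, the standard dual pair, and an embedded arc joining the center of the foot to the pair and otherwise disjoint from both. Then $H$ is a regular neighborhood of $C$.

A \emph{handle} in $M$ is an embedding $\phi:H\to M$ such that $\phi^{-1}(\partial M)=F$ and
$$\phi(0,z)=a(z+te_1)\qquad\text{for all } z\in D^{2n},$$
for some real number $t=t(\phi)$. A \emph{cylinder} is an embedding $\bar H\to M$ with the same properties. We call $\phi(C)$ the core of $\phi$, and for a set $\sigma$ of handles we write $C_\sigma$ for the union of their cores.

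\begin{defn}
An open set $N\subset M$ is \emph{admissible} if it is simply connected and contains $a(D^{2n}+te_1)$ for all large $t$. For such $N$, the vertices of the simplicial complex $K(N)$ are the handles in $M$ whose core lies in $N$. A finite set of vertices is a simplex if their cores are pairwise disjoint.
\end{defn}

Deleting finitely many cores, or spheres of dual pairs, from an admissible set leaves an admissible set, because $n\geq3$.

\begin{defn}
Let $K_p(M)$ be the space, with the $C^\infty$-topology, of tuples $(\phi_0,\dots,\phi_p)$ of handles with pairwise disjoint cores and $t(\phi_0)<\dots<t(\phi_p)$. Let $\bar K_p(M)\subset K_p(M)$ be the subspace where the images $\phi_i(H)$ are pairwise disjoint. Omitting entries makes $K_\bullet(M)$ and $\bar K_\bullet(M)$ into semi-simplicial spaces.
\end{defn}

We write $K^\delta_\bullet(M)$ for $K_\bullet(M)$ with the discrete topology. The vertices of a simplex of $K(M)$ have distinct values of $t$, so $|K^\delta_\bullet(M)|=|K(M)|$.

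\section{The Genus of a Complement}

\subsection{Deleting an $n$-Manifold}
We use the Whitney trick in the following form \cite[Theorem 6.6 and its proof]{Mi65}. Let two connected oriented submanifolds, of dimensions $n+1$ and $n\geq3$, meet transversally in a simply connected $(2n+1)$-manifold. Then two intersection points of opposite sign can be removed, without creating new ones, by an isotopy of the first submanifold. The isotopy is supported in an arbitrarily small neighborhood of an embedded $2$-disk, the Whitney disk, which may be taken in general position.

\begin{proposition}\label{prop:first}
Let $N$ be a simply connected $(2n+1)$-manifold. Let $P$ be a connected, oriented $n$-dimensional submanifold without boundary, which lies in the interior of $N$ and is closed as a subset of $N$. Then $g(N\setminus P)\geq g(N)-1$.
\end{proposition}

\begin{proof}
Take disjoint dual pairs $S_i\cup T_i$ for $1\leq i\leq g$, and orient $N$ and the spheres. The classes $[S_i]$ span a lattice $\Lambda\cong\Z^g$ in $H_{n+1}(N)$. The intersection pairing identifies the span of the $[T_i]$ with the dual of $\Lambda$. Intersection with $P$ is a homomorphism $\Lambda\to\Z$, so $\Lambda$ has a basis $y_1,\dots,y_g$ with $P\cdot y_j=0$ for $j<g$. Let $x_1,\dots,x_g$ be the dual basis.

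Each $S_i$ has arbitrarily many disjoint parallel copies. Joining suitably oriented copies by thin tubes along disjoint arcs, we represent $y_1,\dots,y_{g-1}$ by \emph{pairwise disjoint} embedded spheres $S'_j$ with trivial normal bundle. In the same way we represent $x_1,\dots,x_{g-1}$ by spheres $T'_i$. By general position we may assume that the $n$-manifolds $T_1',\dots,T_{g-1}',P$ are pairwise disjoint and transverse to all the $S'_j$. We have
$$T_i'\cdot S_j'=\delta_{ij},\qquad P\cdot S_j'=0.$$

Now cancel pairs of intersection points of opposite sign by the Whitney trick, one pair at a time. The boundary of each Whitney disk can avoid the finitely many other intersection points. Its interior can avoid $P$ and all the spheres, since $2+(n+1)<2n+1$. So no new intersections of any kind appear. At the end the $S_j'\cup T_j'$ are $g-1$ disjoint dual pairs in $N\setminus P$.
\end{proof}

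\subsection{Deleting the Dual Sphere}
Call a subset of a manifold \emph{thin} if it is a finite, possibly empty, union of points and smoothly embedded circles.

\begin{proposition}\label{prop:second}
Let $S\cup T$ be a dual pair in a $(2n+1)$-manifold $N$, and let $Z\subset N\setminus T$ be a compact set such that $Z\cap S$ is thin. Then
$$g\bigl(N\setminus(Z\cup T\cup S)\bigr)=g\bigl(N\setminus(Z\cup T)\bigr).$$
\end{proposition}

\begin{proof}
Let $Y$ be a finite union of disjoint dual pairs in $N\setminus(Z\cup T)$. We must find equally many that also avoid $S$. After a small isotopy the spheres of $Y$ are transverse to $S$, so that $Y\cap S$ is thin.

Choose a tubular neighborhood $S^n\times\R^{n+1}$ of $T$ which meets $S$ in a single fiber $\{v_0\}\times\R^{n+1}$. Surgery on $T$ produces the manifold
$$N':=(N\setminus T)\cup(\R^{n+1}\times S^n),$$
in which $(v,rw)\in S^n\times\R^{n+1}$ is identified with $(rv,w)\in\R^{n+1}\times S^n$, for unit vectors $v,w$ and $r>0$. The set
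$$\Delta:=(S\setminus T)\cup(\{0\}\times S^n)\subset N'$$
is the sphere $S$ with one point replaced by the sphere of directions at that point. It is a smoothly embedded closed $(n+1)$-disk, and $N'\setminus\Delta=N\setminus(T\cup S)$. It therefore suffices to move $Y$ off $\Delta$ by a diffeomorphism of $N'$ that fixes $Z$.

Identify $\Delta$ with the unit disk in $\R^{n+1}$. The sets $A:=Y\cap\Delta$ and $B:=Z\cap\Delta$ are thin and disjoint. The lines joining a point of $A$ to a point of $B$ sweep out a set of dimension at most $3<n+1$. So there is an interior point $x\in\Delta\setminus A$ lying on none of these lines. The shadow
$$A^+:=\Delta\cap\{x+r(y-x)\;|\;y\in A,\ r\geq1\}$$
is then compact and disjoint from $B$. Choose a smooth function $\chi:\Delta\to[0,1]$ which is $1$ on $A^+$ and $0$ near $B$. Extend the vector field $y\mapsto\chi(y)(x-y)$ on $\Delta$ to a vector field on $N'$ with compact support in the interior of $N'\setminus Z$, and let $\psi_u$ be its flow.

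For $u\geq0$ the flow moves the points of $\Delta$ straight towards $x$. Suppose that $y\in\Delta$ and $\psi_u(y)\in Y$. Then $\psi_u(y)\in A$, so the trajectory from $y$ to $\psi_u(y)$ lies in $A^+$, where $\chi=1$. Hence $|\psi_u(y)-x|=e^{-u}|y-x|\leq2e^{-u}$. This is impossible for large $u$, since $A$ is compact and $x\notin A$. For such $u$ the set $\psi_u^{-1}(Y)$ misses both $\Delta$ and $Z$.
\end{proof}

Taking $P=T$ and $Z=\emptyset$ in the two propositions, we find that
\begin{equation}\label{eq:pair}
g\bigl(N\setminus(S\cup T)\bigr)\geq g(N)-1
\end{equation}
for every dual pair in a simply connected manifold $N$.

\begin{corollary}\label{cor:additive}
We have $g(M\#(S^{n+1}\times S^n))=g(M)+1$.
\end{corollary}

\begin{proof}
The complement of the standard dual pair in $S^{n+1}\times S^n$ is $\R^{2n+1}$. Its complement in the connected sum is therefore $M$ with a point removed, which has genus $g(M)$. This gives the inequality $\geq$, and \eqref{eq:pair} gives $\leq$.
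\end{proof}

\begin{corollary}\label{cor:link}
If $N$ is admissible and $\sigma$ is a $p$-simplex of $K(N)$, then
$g(N\setminus C_\sigma)\geq g(N)-p-1$.
\end{corollary}

\begin{proof}
Delete the cores one at a time. Deleting the dual pair of a core costs at most one, by \eqref{eq:pair}. The arc costs nothing, since $1+(n+1)<2n+1$ allows dual pairs to be moved off it. The foot costs nothing, since it lies in the boundary.
\end{proof}

\section{High Connectivity of $\bar K_\bullet(M)$}

\subsection{Three Simplicial Lemmas}\label{sec:tools}
The following are Proposition 2.5, Proposition 2.7 and Corollary 2.9 of \cite{GRW18}.

\begin{lemma}\label{lem:bad}
Let $Y$ be a full subcomplex of a simplicial complex $X$. Suppose that $Y\cap\link_X(\sigma)$ is $(k-p-1)$-connected for every $p$-simplex $\sigma$ of $X$ with no vertex in $Y$. Then $|Y|\to|X|$ is $k$-connected.
\end{lemma}

\begin{lemma}\label{lem:real}
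A map of semi-simplicial spaces which is $(k-p)$-connected on $p$-simplices, for every $p$, has $k$-connected geometric realization.
\end{lemma}

\begin{lemma}\label{lem:micro}
Let $Y_\bullet$ be a semi-simplicial set, $B$ a Hausdorff space, and $X_\bullet\subset B\times Y_\bullet$ a sub-semi-simplicial space which is open in each degree. If the fiber of $X_\bullet$ over each point of $B$ has $(k-1)$-connected realization, then $|X_\bullet|\to B$ is $k$-connected.
\end{lemma}

\subsection{The Discrete Complex}
\begin{theorem}\label{thm:discrete}
If $N$ is admissible and $g(N)\geq2k+3$, then $|K(N)|$ is $k$-connected.
\end{theorem}

\begin{proof}
We argue by induction on $k\geq-1$, for all $N$ at once. If $g(N)\geq1$, join a dual pair by an arc in $N$ to a disk $a(D^{2n}+te_1)\subset N$. A regular neighborhood of the result is the image of a vertex. (Orientations are no obstacle, as $W_{1,1}$ has an orientation reversing diffeomorphism.) This is the case $k=-1$.

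Let $k\geq0$. By induction $|K(N)|$ is $(k-1)$-connected. Moreover, for $p\geq0$ we have $g(N)-p-2\geq2(k-p-1)+3$, so induction also gives:
\begin{itemize}
\item[$(*)$] if $N_1$ is admissible and $g(N_1)\geq g(N)-p-2$, then $|K(N_1)|$ is $(k-p-1)$-connected.
\end{itemize}
We must contract an arbitrary map $f:S^k\to|K(N)|$. Any such map lands in a finite subcomplex, and we refer to the cores of the vertices of the smallest one as the \emph{cores of $f$}.

\emph{Step 1: pushing off $T$.}
Choose a dual pair $S\cup T$ in $N$. By general position we may assume that $T$ meets each core of $f$ in a finite set. Let $X\subset K(N)$ be the full subcomplex on all vertices whose core meets $T$ in a finite set. It contains the image of $f$, and it contains $Y:=K(N\setminus T)$ as a full subcomplex. For a $p$-simplex $\sigma$ of $X$ we have
$$Y\cap\link_X(\sigma)=K\bigl(N\setminus(C_\sigma\cup T)\bigr).$$
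The manifold $T\setminus C_\sigma$ is a sphere with finitely many punctures, so it is connected, and it is closed in the simply connected manifold $N\setminus C_\sigma$. Proposition \ref{prop:first} and Corollary \ref{cor:link} give
\begin{equation}\label{eq:count}
g\bigl(N\setminus(C_\sigma\cup T)\bigr)\geq g(N\setminus C_\sigma)-1\geq g(N)-p-2.
\end{equation}
By $(*)$ and Lemma \ref{lem:bad}, after a homotopy $f$ lands in $|K(N\setminus T)|$.

\emph{Step 2: pushing off $S$.}
Move $S\cup T$ by a small isotopy, so that $T$ still misses the cores of the new $f$ and $S$ is transverse to their spheres and arcs. Then $S$ meets each of these cores in a thin set. Now let $X\subset K(N\setminus T)$ be the full subcomplex on all vertices whose core meets $S$ in a thin set, and let $Y:=K(N\setminus(T\cup S))$. For a $p$-simplex $\sigma$ of $X$ we have
$$Y\cap\link_X(\sigma)=K\bigl(N\setminus(C_\sigma\cup T\cup S)\bigr).$$
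The estimate \eqref{eq:count} holds for $\sigma$, because $C_\sigma\cap T$ is empty. By Proposition \ref{prop:second} with $Z=C_\sigma$, the genus of $N\setminus(C_\sigma\cup T\cup S)$ is also at least $g(N)-p-2$. By $(*)$ and Lemma \ref{lem:bad}, after a further homotopy $f$ lands in $|K(N\setminus(T\cup S))|$.

\emph{Step 3: coning off.}
The complement in $N$ of the cores of $f$ is now an admissible set containing $S\cup T$. By the case $k=-1$ it contains the core of some vertex. The map $f$ lands in the star of this vertex, and so is null-homotopic.
\end{proof}

\subsection{The Semi-Simplicial Space}
The topology is restored by the argument of \cite[Theorem 4.6]{GRW12}.

\begin{corollary}\label{cor:top}
If $g(M)\geq2k+3$, then $|\bar K_\bullet(M)|$ is $k$-connected.
\end{corollary}

\begin{proof}
There is an isotopy of self-embeddings of $H$ which starts at the identity, fixes $C$, and eventually carries $H$ into any given neighborhood of $C$. Precomposition with it deforms any compact family in $K_p(M)$ into $\bar K_p(M)$, and it preserves $\bar K_p(M)$. So $\bar K_p(M)\to K_p(M)$ is a weak equivalence, and by Lemma \ref{lem:real} it suffices to treat $|K_\bullet(M)|$.

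Let $D_{p,q}$ be the set $K_{p+q+1}(M)$, topologized as an open subset of $K_p(M)\times K_q^\delta(M)$. These sets form a bi-semi-simplicial space. The fiber of $|D_{p,\bullet}|\to K_p(M)$ over $\sigma=(\phi_0,\dots,\phi_p)$ is $|K(N_\sigma)|$, where $N_\sigma$ is obtained from $M\setminus C_\sigma$ by deleting all boundary points outside $a(\{z\,|\,z_1>t(\phi_p)+1\})$. This set is admissible, and by Corollary \ref{cor:link} its genus is at least $g(M)-p-1\geq2(k-p-1)+3$. So the fiber is $(k-p-1)$-connected by Theorem \ref{thm:discrete}. By Lemmas \ref{lem:micro} and \ref{lem:real}, the projection $\epsilon:|D_{\bullet,\bullet}|\to|K_\bullet(M)|$ is $k$-connected.

On the other hand, the maps
$$[0,1]\times D_{p,q}\times\Delta^p\times\Delta^q\longrightarrow K_{p+q+1}(M)\times\Delta^{p+q+1},\qquad(r,\tau,u,v)\mapsto\bigl(\tau,((1-r)u,rv)\bigr),$$
assemble to a homotopy from $\epsilon$ to a map that factors through $|K^\delta_\bullet(M)|=|K(M)|$. This space is $k$-connected by Theorem \ref{thm:discrete}. Every map $S^i\to|K_\bullet(M)|$ with $i\leq k$ lifts along $\epsilon$ up to homotopy, and is therefore null-homotopic.
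\end{proof}

\section{Resolving the Moduli Spaces}

\subsection{The Resolution}
Fix $g$. The group $\Diff(M)^\partial$ acts on $\bar K_\bullet(M)$, and we form the Borel constructions
$$X_p:=\coprod_{g(M)=g}\bigl(E\Diff(M)^\partial\times\bar K_p(M)\bigr)/\Diff(M)^\partial.$$
They form a semi-simplicial space augmented over $X_{-1}:=\M_g$, and $|X_\bullet|\to\M_g$ is a fiber bundle with fibers $|\bar K_\bullet(M)|$. Homotopy classes of maps from a CW complex to $X_p$ correspond to concordance classes of bundles of manifolds $M$ of genus $g$, with trivialized boundary and a fiberwise tuple of $p+1$ disjoint handles ordered by $t$. We describe maps between these spaces by natural operations on bundles, passing to CW approximations without comment.

Given such a bundle, replace each of the $p+1$ copies of $H$ in each fiber by $\bar H$. The resulting family is locally trivial by the isotopy extension theorem. Its fibers are simply connected by van Kampen's theorem, and have genus $g-p-1$ by Corollary \ref{cor:additive}. This defines
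$$r_p:X_p\longrightarrow\M_{g-p-1},$$
where $r_{-1}$ is the identity.

\begin{proposition}\label{prop:faces}
Each $r_p$ is a weak equivalence, and $r_{p-1}\circ d_i\simeq s\circ r_p$ for $0\leq i\leq p$.
\end{proposition}

\begin{proof}
The new bundle comes with $p+1$ disjoint fiberwise cylinders, and replacing these by copies of $H$ reverses the construction. Thus $X_p$ also classifies bundles of manifolds of genus $g-p-1$ with $p+1$ disjoint cylinders ordered by $t$. In these terms $r_p$ forgets the cylinders.

In any one manifold, the space of such tuples of cylinders is weakly contractible. Indeed, the parameters $(t_0,\dots,t_p)$ range over the convex set where $t_{i+1}-t_i>2$. For given parameters a tuple is just a collar of a union of disjoint disks in the boundary, and collars form a contractible space. So in a bundle over a CW complex, fiberwise tuples of cylinders exist and are unique up to homotopy. Hence $r_p$ is a weak equivalence.

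The map $r_{p-1}\circ d_i$ takes a bundle with cylinders and replaces only the $i$-th cylinder by $H$. The map $s\circ r_p$ attaches an external collar, which does not change the bundle up to concordance, and replaces the standard cylinder in that collar by $H$. Since a single fiberwise cylinder is unique up to homotopy, the two maps are homotopic.
\end{proof}

\subsection{The Spectral Sequence}
\begin{theorem}\label{thm:all}
The map $s_*:H_k(\M_{g-1})\to H_k(\M_g)$ is surjective if $g\geq2k+1$ and injective if $g\geq2k+3$.
\end{theorem}

\begin{proof}
The augmented semi-simplicial space $X_\bullet$ has a spectral sequence
$$E^1_{p,q}=H_q(X_p)\ \Longrightarrow\ H_{p+q+1}(\M_g,|X_\bullet|),\qquad p\geq-1,$$
with $d^1=\sum_i(-1)^i(d_i)_*$. By Corollary \ref{cor:top},
\begin{equation}\label{eq:infty}
E^\infty_{p,q}=0\qquad\text{if } g\geq2(p+q)+3.
\end{equation}
By Proposition \ref{prop:faces}, $E^1_{p,q}\cong H_q(\M_{g-p-1})$, and the differential $d^1$ leaving this group is $s_*$ for even $p$ and zero for odd $p$. So for $j\geq0$ the groups $E^2_{2j,q}$ and $E^2_{2j-1,q}$ are the kernel and cokernel of
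$$s_*:H_q(\M_{g-2j-1})\longrightarrow H_q(\M_{g-2j}).$$

We use induction on $k$. The theorem in degrees $q<k$ gives
\begin{equation}\label{eq:two}
E^2_{p,q}=0\qquad\text{if $q<k$ and }\ g\geq
\begin{cases}2q+p+2,&p\text{ odd},\\ 2q+p+3,&p\text{ even}.\end{cases}
\end{equation}
No differential $d^r$ with $r\geq2$ leaves the columns $p=-1$ and $p=0$.

Suppose that $g\geq2k+1$. The higher differentials into position $(-1,k)$ start at the positions $(p,k-p)$ with $p\geq1$, where the groups vanish by \eqref{eq:two}. So the cokernel $E^2_{-1,k}$ equals $E^\infty_{-1,k}$, which is zero by \eqref{eq:infty}.

Suppose that $g\geq2k+3$. The higher differentials into position $(0,k)$ start at the positions $(p,k+1-p)$ with $p\geq2$, where the groups again vanish by \eqref{eq:two}. So the kernel $E^2_{0,k}$ equals $E^\infty_{0,k}$, which is zero by \eqref{eq:infty}.

For $k=0$ there are no such differentials, so the same argument starts the induction.
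\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:general} and \ref{thm:main}]
Take $\Sigma=\partial M$, with the chart $a$ in the boundary component where the connected sum is formed, and put $g=g(M)$. The case $k=0$ is trivial, as both classifying spaces are connected. If $k\geq1$ and $2k\leq g$, then $g\geq2$. Theorem \ref{thm:all} in degree zero then shows that $s:\M_g\to\M_{g+1}$ is a bijection on path components. Hence $s_*:H_k(\M_g)\to H_k(\M_{g+1})$ is a direct sum of maps, one of which is induced by \eqref{eq:s}. By Theorem \ref{thm:all} this map is surjective for $2k\leq g$ and bijective for $2k\leq g-2$. This proves Theorem \ref{thm:general}, and Theorem \ref{thm:main} is the case $M=W_{g,1}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ch87} R. Charney, \emph{A generalization of a theorem of Vogtmann}, J. Pure Appl. Algebra 44 (1987), 107--125.

\bibitem{GRW12} S. Galatius and O. Randal-Williams, \emph{Homological stability for moduli spaces of high dimensional manifolds}, arXiv:1203.6830 (2012).

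\bibitem{GRW18} S. Galatius and O. Randal-Williams, \emph{Homological stability for moduli spaces of high dimensional manifolds. I}, J. Amer. Math. Soc. 31 (2018), 215--264; arXiv:1403.2334.

\bibitem{Ha62} A. Haefliger, \emph{Plongements diff\'erentiables de vari\'et\'es dans vari\'et\'es}, Comment. Math. Helv. 36 (1962), 47--82.

\bibitem{Ka80} W. van der Kallen, \emph{Homology stability for linear groups}, Invent. Math. 60 (1980), 269--295.

\bibitem{LN26} J. Lobo Fernandes and V. Nadig, \emph{Homological stability for moduli spaces of high-dimensional manifold triads}, arXiv:2612.29002 (2026).

\bibitem{Mi65} J. Milnor, \emph{Lectures on the $h$-cobordism theorem}, Princeton University Press, 1965.

\bibitem{No69} R. A. Norman, \emph{Dehn's lemma for certain $4$-manifolds}, Invent. Math. 7 (1969), 143--147.

\bibitem{Pe13} N. Perlmutter, \emph{Homological stability for moduli spaces of odd dimensional manifolds}, arXiv:1311.5648 (2013).

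\bibitem{Pe16} N. Perlmutter, \emph{Homological stability for the moduli spaces of products of spheres}, Trans. Amer. Math. Soc. 368 (2016), 5197--5228; arXiv:1408.1903.

\bibitem{Wa63} C. T. C. Wall, \emph{Classification problems in differential topology. I. Classification of handlebodies}, Topology 2 (1963), 253--261.

\bibitem{We67} R. Wells, \emph{Modifying intersections}, Illinois J. Math. 11 (1967), 389--403.

\end{thebibliography}

\end{document}
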